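\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cone}{cone}
\newcommand{\qCat}{\underline{\mathrm{qCat}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fD}{\mathfrak{D}}
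\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Linf}{L_{\infty\omega}}
\newcommand{\eps}{\varepsilon}

\title{Homotopy 2-categories cannot be axiomatised}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60, 18G80, 03E15, 03C75}

\begin{document}

\begin{abstract}
Much of the category theory of quasi-categories, or of the objects of any $\infty$-cosmos, follows from a few weak 2-limits in a homotopy 2-category. We prove that no further 2-categorical axioms can characterise the 2-categories that arise in this way. No set of sentences of the infinitary logic $\Linf$ defines the class of 2-categories biequivalent to the homotopy 2-category of an $\infty$-cosmos, and the countable members of this class form a complete analytic set.

The same holds for homotopy $m$-categories, and for triangulated categories with an enhancement. In particular, Verdier's axioms cannot be completed, even by infinitely many infinitary axioms. Finally, although every adjunction of quasi-categories is homotopy coherent, the monads that are homotopy coherent form a complete analytic set.
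\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Joyal's 2-category $\qCat_2$ has quasi-categories as its objects, functors as its 1-cells, and homotopy classes of natural transformations as its 2-cells. Riehl and Verity \cite{RV1} showed that this quotient still supports the theory of adjunctions, limits, and colimits. Their arguments rest on a small supply of weak 2-limits, above all comma objects, and so they apply in the homotopy 2-category of any $\infty$-cosmos. In \cite{RV4} a large part of the theory is carried out in an \emph{abstract homotopy 2-category}, meaning any 2-category with weak comma and iso-comma objects.

In this approach the simplicial category serves mainly as a source of 2-categories, and it is natural to ask whether one can dispense with it. Call a 2-category \emph{realisable} if it is biequivalent to the homotopy 2-category of an $\infty$-cosmos. Which axioms, beyond the existence of weak limits, characterise the realisable 2-categories? An answer would give purely 2-categorical foundations for the subject, of exactly the same scope as the simplicial ones.

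The stable form of this question is much older: which triangulated categories have an enhancement? Strengthenings of Verdier's axioms appear in \cite[1.1.14]{BBD} and \cite{Ne}. Antieau \cite{An} has proposed a hierarchy of stable $m$-categories, and weak limits in homotopy $m$-categories are studied in \cite{Ra,NRS}. Muro, Schwede, and Strickland \cite{MSS} found the first triangulated categories without an enhancement, and Rizzardo and Van den Bergh \cite{RVdB} found the first that are linear over a field. Muro \cite{Mu} has described the first obstructions to an enhancement. The known examples show that Verdier's list of axioms is too short. To our knowledge, they leave open whether a longer list, perhaps an infinite one, would be complete.

We show that there is no such list, for either question.

\begin{thm*}[\ref{thm:main}]
None of the following classes is axiomatisable by a set of sentences of $\Linf$, and the countable members of each form a complete analytic set:
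\begin{enumerate}[label=(\roman*)]
\item the realisable 2-categories;
\item the triangulated categories with an enhancement by a stable quasi-category;
\item the triangulated categories with a dg enhancement over a given countable field;
\item for given $m\geq2$, the $(m,1)$-categories equivalent to the homotopy $m$-category of a quasi-category with finite limits.
\end{enumerate}
\end{thm*}

The logic $\Linf$ allows conjunctions and disjunctions of any size. It therefore covers all axioms that quantify over finite diagrams, such as higher octahedral axioms of every order, and all transfinite nestings of them. The second assertion says that the tautological criterion, ``there exists an enhancement'', cannot be replaced by one of lower descriptive complexity. As a corollary, for every ordinal $\alpha$ there are two triangulated categories that satisfy the same sentences of quantifier rank at most $\alpha$, although one has a dg enhancement and the other has no enhancement of any kind.

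The same phenomenon occurs inside $\qCat_2$. Every adjunction there extends to a homotopy coherent adjunction \cite{RV2}, while a monad need not be homotopy coherent \cite[\S4.4]{RV1}. We prove that the difference is as large as it could be.

\begin{thm*}[\ref{thm:monads}]
The monads in $\qCat_2$ on countable quasi-categories that are induced by an adjunction form a complete analytic set.
\end{thm*}

To prove the first theorem we attach a 2-category and a candidate triangulated category to each tree, and show that they have an enhancement exactly when the tree has an infinite branch. Each branch gives a dg category, formed as a comma object. The main point is to describe the low-dimensional part of this dg category without mentioning the branch, so that it still makes sense when there is none.

The idea of gluing along a partially coherent functor out of the derived category of a rational function field, with obstructions coming from derivations, is that of \cite{RVdB}, where discussions with Bondal and Orlov are acknowledged. In place of their $A_n$-categories we use a strict construction based on weights, and we read off a branch from an arbitrary enhancement by group cohomology. Impossibility theorems of this form are familiar in ergodic theory \cite{FRW}. Descriptive set theory has been applied to the classification of maps up to homotopy in \cite{BLP,Me}.

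\subsection{Scope}

Our $\infty$-cosmoi are those of \cite{RV4}, which are only required to have finite limits. The non-realisable examples are therefore not even biequivalent to full sub-2-categories, closed under finite limits, of the homotopy 2-category of a complete $\infty$-cosmos. On the other hand, their 2-cells are all invertible and their hom-groups are infinite-dimensional. We prove nothing about narrower classes, such as cartesian closed 2-categories or Hom-finite triangulated categories.

It is also important that realisability is taken up to biequivalence. The strict underlying category of an $\infty$-cosmos is a category of fibrant objects, so axioms that depend on the choice of strict 1-cells could reintroduce the higher structure.

\subsection{Outline}

Section \ref{sec:background} collects background. In section \ref{sec:construction} we construct the categories attached to a tree and show that a branch gives an enhancement. In section \ref{sec:converse} we prove the converse. The undefinability theorems follow in section \ref{sec:undef}. Section \ref{sec:monads} treats monads by a simpler version of the same idea.

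\section{Background}\label{sec:background}

We fix our conventions for enhancements and recall the facts that we need from logic.

\subsection{Homotopy 2-categories and enhancements}

\begin{ntn}
We write $N$ for the homotopy coherent nerve, $h$ for the homotopy category, and $h_*$ for the 2-category obtained by applying $h$ to the hom-spaces of a simplicial category. The homotopy $m$-category $h_m\cC$ of a quasi-category has $(m-1)$-truncated mapping spaces \cite[2.3.4.12]{HTT}. Complexes are graded homologically, and $[1]$ raises degrees by one.
\end{ntn}

\begin{rec}[$\infty$-cosmoi]
We use the definition of \cite[2.1.1]{RV4}, with all objects cofibrant. Thus an \emph{$\infty$-cosmos} $\fK$ is a simplicial category whose hom-spaces are quasi-categories. It has a terminal object, cotensors by finite simplicial sets, and pullbacks of a specified class of isofibrations, which satisfy the usual closure properties. In particular, it has comma objects, and these are preserved by the representable functors. Its \emph{homotopy 2-category} is $h_*\fK$.

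If a model category is enriched over the Joyal model structure and all of its objects are cofibrant, then its fibrant objects form an $\infty$-cosmos \cite[2.2.1]{RV4}. So does any full subcategory of these that is closed under the limits just listed.
\end{rec}

\begin{lem}\label{lem:cosmos}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\fK$ is an $\infty$-cosmos and all 2-cells of $h_*\fK$ are invertible, then $\fK$ is locally Kan and $N\fK$ has finite limits.
\item If $\mathfrak A$ is a small locally Kan simplicial category and $N\mathfrak A$ has finite limits, then $h_*\mathfrak A$ is realisable.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A quasi-category whose homotopy category is a groupoid is a Kan complex. The representable functors carry the terminal object to a point, and comma objects to homotopy pullbacks of Kan complexes. By \cite[4.2.4.1]{HTT}, these objects are limits in $N\fK$.

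(ii) Give simplicial presheaves on $\mathfrak A$ the injective model structure, and let $\fK$ consist of the fibrant presheaves that are weakly equivalent to representables. The Yoneda embedding is fully faithful and preserves limits \cite[4.2.4.4, 5.1.3.1, 5.1.3.2]{HTT}. Hence $\fK$ is Dwyer--Kan equivalent to $\mathfrak A$ and is closed under finite homotopy limits. So it is an $\infty$-cosmos, and $h_*\fK$ is biequivalent to $h_*\mathfrak A$.
\end{proof}

\begin{rec}[dg categories]\label{rec:dg}
For a dg category $\fD$, let $\Gamma\fD$ be the locally Kan simplicial category obtained by applying the Dold--Kan correspondence to the non-negative truncations of its hom-complexes. The homotopy groups of its hom-spaces are the groups $H_q\fD(X,W)$. In $h_*\Gamma\fD$ the 1-cells are the $0$-cycles, and a 2-cell $f\Rightarrow g$ is a $1$-chain with boundary $g-f$, taken modulo boundaries.

If $\fD$ is pretriangulated, then $N\Gamma\fD$ is stable and its homotopy category is the triangulated category $H_0\fD$; see \cite[1.3.1.17]{HA} and \cite{Fa}. An \emph{enhancement} of a triangulated category is an exact equivalence with the homotopy category of a stable quasi-category. A \emph{dg enhancement} is an exact equivalence with $H_0$ of a pretriangulated dg category, and so gives an enhancement.
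\end{rec}

Distinguished triangles can be recognised using chains of low degree only. This is a form of Heller's Toda bracket criterion \cite{He}. Write $\sigma_X\colon X\to X[1]$ for the canonical invertible cycle of degree one. The cone of $f\colon X\to X'$ comes with maps $i\colon X'\to\cone f$ and $p\colon\cone f\to X[1]$ of degree zero, and $j\colon X\to\cone f$ of degree one, satisfying $dj=if$, $pi=0$, and $pj=\sigma_X$.

\begin{lem}\label{lem:heller}
Let $\fD$ be a dg category with shifts and cones. A triangle $X\xrightarrow{f}X'\xrightarrow{g}X''\xrightarrow{l}X[1]$ in $H_0\fD$ is distinguished if and only if:
\begin{enumerate}[label=(T\arabic*)]
\item there are $1$-chains $u,v$ with $du=gf$ and $dv=lg$ such that $lu-vf-\sigma_X$ is a boundary;
\item each functor $H_0\fD(W,-)$ carries $X\to X'\to X''\to X[1]\to X'[1]$ to an exact sequence.
\end{enumerate}
\end{lem}

\begin{proof}
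Condition (T1) says that $\sigma_X$ belongs to the Massey product $\langle l,g,f\rangle$. Both conditions are therefore independent of representatives and invariant under isomorphism of triangles. The standard triangle satisfies them, with $u=j$ and $v=0$.

Conversely, suppose that $dv'=lu-vf-\sigma_X$. Define maps $w$ and $\theta$ out of $\cone f$ by $wi=g$, $wj=u$, $\theta i=v$, and $\theta j=v'$. Then $dw=0$ and $d\theta=lw-p$, so $(1,1,w)$ is a morphism of triangles. By (T2) and the five lemma, $w$ is invertible in $H_0\fD$.
\end{proof}

\subsection{Definability}

\begin{rec}[infinitary logic]\label{rec:logic}
The logic $\Linf$ extends first-order logic by conjunctions and disjunctions of arbitrary sets of formulas, and $L_{\omega_1\omega}$ is the part in which these sets are countable. A set of sentences is equivalent to its conjunction. We regard 2-categories, simplicial sets, and additive categories with a shift and a class of triangles as many-sorted structures in the evident countable languages. We use three standard facts; see \cite{Ma}.
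\begin{enumerate}[label=(\roman*)]
\item No sentence of $\Linf$ defines the class of well-orders \cite{LE}.
\item For each ordinal $\alpha$ there is, up to logical equivalence, only a set of sentences of quantifier rank at most $\alpha$.
\item A countable subset of a model of a sentence of $L_{\omega_1\omega}$ lies in a countable substructure that is again a model.
\end{enumerate}
\end{rec}

\begin{rec}[analytic sets]\label{rec:analytic}
The structures for a countable language whose sorts are subsets of $\mathbb N$ form a standard Borel space, in which the models of any sentence of $L_{\omega_1\omega}$ form a Borel set. A set is \emph{analytic} if it is a projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic set is its preimage under some Borel map. Such a set is not Borel. The linear orders on $\mathbb N$ that are not well-orders form a complete analytic set. See \cite[\S\S14, 16, 27]{Ke}.
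\end{rec}

\section{The categories attached to a tree}\label{sec:construction}

In this section we attach to each tree $T$ a dg category $\fE_T$ concentrated in non-negative degrees. It is not pretriangulated, but any branch of $T$ gives a pretriangulated dg category that agrees with it in low degrees.

\subsection{Trees and bimodules}

\begin{ntn}
Fix a countable field $k$ and an integer $m\geq2$, and put $c=m+2$. Let $K=k(x_0,x_1,x_2,\dots)$ and let $\partial_n$ be the derivation $x_n\,\partial/\partial x_n$. Vector spaces are left $K$-vector spaces, bimodules are $K$-$K$-bimodules on which $k$ acts centrally, and $\otimes$ is taken over $K$.
\end{ntn}

\begin{defn}[trees]
A \emph{tree} is a set of finite sequences, its \emph{nodes}, that is closed under initial segments. We write $|t|$ for the length of a node and $t^-$ for its parent. The \emph{trunk} $R$ is the tree of all sequences of at most $c$ zeros. From now on, all trees are assumed to contain $R$ and to have no other nodes of length at most $c$. A \emph{branch} is a subtree with exactly one node of each length. Every branch contains $R$.
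\end{defn}

\begin{defn}[the complex of a tree]
The complex of bimodules $C(T)$ has, in degree $n$, a left $K$-basis consisting of two elements $e_t,\eps_t$ for each node $t$ of length $n$. The right action of $\lambda\in K$ and the differential are
\[
e_t\lambda=\lambda e_t+\partial_n(\lambda)\eps_t,\qquad \eps_t\lambda=\lambda\eps_t,\qquad de_t=\eps_{t^-},\qquad d\eps_t=0,
\]
with $de_\emptyset=0$. The Leibniz rule shows that this is a right action, and $d$ is a map of bimodules with $d^2=0$. We write $C_{\geq n}(T)$ for the quotient of $C(T)$ by its part of degree less than $n$.
\end{defn}

\begin{obs}\label{obs:homology}
The homology of $C(R)$ lies in degrees $0$ and $c$, and $H_0C(R)$ is the bimodule $K$, generated by $e_\emptyset$. If $Z$ is a branch, then the homology of $C(Z)$ lies in degree $0$, and that of $C(Z)/C(R)$ lies in degree $c+1$.
\end{obs}

\subsection{Comma dg categories}

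\begin{ntn}[sequences]\label{ntn:sequences}
A \emph{sequence} is a diagram of complexes $V(-1)\to V(0)\to V(1)\to\cdots$. We write $\Hom(b,V)$ for the complex of compatible families of graded $K$-linear maps between two sequences. A sequence $b$ is \emph{finite} if its maps are injective and its union has finite total dimension.

For $j\geq-1$, let $y_j$ be the finite sequence with value $K$, in degree zero, from the $j$th place onwards, and value zero before. Then $\Hom(y_j,V)=V(j)$. If we forget its differential, a finite sequence is a finite sum of shifts of the $y_j$. So it is a bounded complex of projective objects, and the restriction $\Hom(b,V)\to\Hom(b(-1),V(-1))$ is surjective. Finite sequences are closed under shifts and cones.
\end{ntn}

\begin{defn}[the comma dg category]\label{defn:comma}
Let $M$ be a sequence of complexes of bimodules. An object of the $k$-linear dg category $\fD(M)$ is a triple $X=(a,b,\mu)$, where $a$ is a complex of finite total dimension, $b$ is a finite sequence, and $\mu\colon b\to M\otimes a$ is a chain map of sequences. A morphism $X\to X'$ of degree $q$ is a triple
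\[
(\alpha,\beta,\gamma)\in\Hom(a,a')_q\oplus\Hom(b,b')_q\oplus\Hom(b,M\otimes a')_{q+1}.
\]
The differential and the composition are
\begin{align*}
d(\alpha,\beta,\gamma)&=\bigl(d\alpha,\ d\beta,\ -d\gamma+\mu'\beta-(1\otimes\alpha)\mu\bigr),\\
(\alpha',\beta',\gamma')(\alpha,\beta,\gamma)&=\bigl(\alpha'\alpha,\ \beta'\beta,\ \gamma'\beta+(-1)^{|\alpha'|}(1\otimes\alpha')\gamma\bigr).
\end{align*}
We take the finite-dimensional vector spaces here to be the spaces $K^r$, so that $\fD(M)$ is small.
\end{defn}

\begin{obs}\label{obs:comma}
This is the standard gluing of dg categories \cite[\S4]{KL}. It has shifts and cones, formed on the components $a$ and $b$, so it is pretriangulated. The shift is an automorphism, with $\sigma_X=(\sigma_a,\sigma_b,0)$.

The complex $\fD(M)(X,X')$ is the fibre of a map $\Hom(a,a')\oplus\Hom(b,b')\to\Hom(b,M\otimes a')$. By the five lemma, a $0$-cycle $(\alpha,\beta,\gamma)$ is invertible in $H_0\fD(M)$ whenever $\alpha$ and $\beta$ are homotopy equivalences. In particular, the isomorphism class of $(a,b,\mu)$ depends only on the homotopy class of $\mu$.
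\end{obs}

\begin{ntn}
For a subtree $S\subseteq T$, let $M(T,S)$ be the sequence
\[
C(S)\hookrightarrow C(T)\twoheadrightarrow C_{\geq1}(T)\twoheadrightarrow C_{\geq2}(T)\twoheadrightarrow\cdots,
\]
with $C(S)$ in place $-1$ and $C_{\geq n}(T)$ in place $n\geq0$. We abbreviate $M(T,R)$ to $M$.
\end{ntn}

\subsection{Weights}

We would like the term in place $-1$ to be a resolution of $K$, as it is for a branch. The trunk only gives $C(R)$, which has an unwanted homology group in degree $c$. Since $a$ and $b$ can be shifted arbitrarily, this group contributes to the hom-complexes of $\fD(M)$ in all degrees. The following restriction confines its contribution to high degrees.

\begin{defn}[weights]
Suppose that $a$ and $b(-1)$ have zero differential. For any tree $S$ there is a decomposition of complexes
\[
\Hom\bigl(b(-1),C(S)\otimes a\bigr)=\bigoplus_{w\in\mathbb Z}\ \bigoplus_{j\in\mathbb Z}\Hom\bigl(b(-1)_j,\,C(S)\otimes a_{j+w}\bigr).
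\]
The summand indexed by $w$ is the part of \emph{weight} $w$. It is a finite sum of copies of $C(S)[w]$. Let $\Hom^+(b,a)\subseteq\Hom(b,M\otimes a)$ be the subcomplex of those maps whose restriction to place $-1$ has no component of negative weight.
\end{defn}

\begin{defn}[the dg category of a tree]\label{defn:E}
The objects of $\fE_T$ are the objects $(a,b,\mu)$ of $\fD(M)$ for which $a$ and $b(-1)$ have zero differential and $\mu\in\Hom^+(b,a)$. Its morphisms are the morphisms $(\alpha,\beta,\gamma)$ of non-negative degree with $\gamma\in\Hom^+(b,a')$, which in degree zero are also required to be cycles.

Composition with a graded map $\alpha$ or $\beta$ of degree $q$ raises weights by $q$. The formulas of Definition \ref{defn:comma} therefore show that $\fE_T$ is a dg subcategory of $\fD(M)$. It is closed under finite sums and under $[1]$ and $[-1]$. It contains the cycles $\sigma_X$, though not in general their inverses.
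\end{defn}

\begin{obs}\label{obs:les}
Put $F_q(X,X')=H_q\Hom(a,a')\oplus H_q\Hom(b,b')$. The complex $\fE_T(X,X')$ is the non-negative truncation of the fibre of a map
\[
\tau_{\geq0}\Hom(a,a')\oplus\tau_{\geq0}\Hom(b,b')\longrightarrow\Hom^+(b,a').
\]
So for $q\geq0$ there is an exact sequence
\begin{equation}\label{eq:les}
F_{q+1}\to H_{q+1}\Hom^+(b,a')\to H_q\fE_T(X,X')\to F_q\to H_q\Hom^+(b,a').
\end{equation}
\end{obs}

\begin{defn}[the categories of a tree]
We put
\[
\cK_T=h_*\Gamma\fE_T,\qquad \cQ_T=h_mN\Gamma\fE_T,\qquad \cD_T=H_0\fE_T .
\]
The additive category $\cD_T$ carries the shift $[1]$. We call a triangle in $\cD_T$ \emph{distinguished} if it satisfies (T1) and (T2), conditions which make sense in $\fE_T$. We do not assert that Verdier's axioms hold for every $T$.
\end{defn}

\begin{lem}\label{lem:shift}
For every tree $T$, composition with $\sigma_X$ is a natural isomorphism
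\[
\cD_T(X[1],X')\cong H_1\fE_T(X,X').
\]
\end{lem}

\begin{proof}
Composition with $\sigma_b$ identifies $\Hom^+(b[1],a')$, with degrees raised by one, with the subcomplex of $\Hom^+(b,a')$ whose weights are at least one. The quotient is the part of weight zero. It is a sum of copies of $C(R)$, so its homology lies in degrees $0$ and $c\geq4$. Hence
\[
H_q\Hom^+(b[1],a')\to H_{q+1}\Hom^+(b,a')
\]
is bijective for $q=0,1$. The maps $F_q(X[1],X')\to F_{q+1}(X,X')$ are always bijective. Now apply the five lemma to \eqref{eq:les}.
\end{proof}

\subsection{A branch gives an enhancement}

If $Z$ is a branch of $T$, then the inclusion $M\subseteq M(T,Z)$ induces a dg functor
\[
\iota_Z\colon\fE_T\longrightarrow\fD(M(T,Z))
\]
that commutes with the shifts and preserves the cycles $\sigma_X$.

\begin{prop}\label{prop:branch}
The dg functor $\iota_Z$ induces isomorphisms on $H_q$ of hom-complexes for $0\leq q\leq m$, and it is essentially surjective on $H_0$.
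\end{prop}

\begin{proof}
Suppose that $a$ and $b(-1)$ have zero differential. Restriction to place $-1$ is surjective, and $M$ and $M(T,Z)$ agree in all other places. So the quotient of $\Hom(b,M(T,Z)\otimes a)$ by $\Hom^+(b,a)$ is a sum of copies of the complexes
\[
C(Z)[w]\quad(w<0)\qquad\text{and}\qquad\bigl(C(Z)/C(R)\bigr)[w]\quad(w\geq0).
\]
By Observation \ref{obs:homology}, it has no homology in degrees $0,\dots,c$. Therefore
\begin{equation}\label{eq:compare}
H_q\Hom^+(b,a)\xrightarrow{\ \cong\ }H_q\Hom(b,M(T,Z)\otimes a)\qquad\text{for }0\leq q\leq c-1.
\end{equation}
The first assertion follows by comparing \eqref{eq:les} with the corresponding exact sequence for $\fD(M(T,Z))$, because $m=c-2$.

Now let $(a,b,\mu)$ be any object of $\fD(M(T,Z))$. The complex $a$ is homotopy equivalent to its homology. Write $b(-1)$ as the sum of its homology and an acyclic complex, and divide every term of $b$ by that acyclic complex. The result is a finite sequence with zero differential in place $-1$. It is quasi-isomorphic to $b$, and hence homotopy equivalent to it. By Observation \ref{obs:comma}, we may thus assume that $a$ and $b(-1)$ have zero differential. Finally, \eqref{eq:compare} with $q=0$ allows us to replace $\mu$ by a homotopic element of $\Hom^+(b,a)$.
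\end{proof}

\begin{cor}\label{cor:branch}
Suppose that $T$ has a branch. Then $\cK_T$ is realisable, $\cD_T$ is a triangulated category with a dg enhancement over $k$, and $\cQ_T$ is equivalent to the homotopy $m$-category of a stable quasi-category.
\end{cor}

\begin{proof}
Put $\fD=\fD(M(T,Z))$ for a branch $Z$, so that $N\Gamma\fD$ is stable. By Proposition \ref{prop:branch}, $\iota_Z$ induces an equivalence $\cQ_T\to h_mN\Gamma\fD$ and a biequivalence $\cK_T\to h_*\Gamma\fD$. The target of the latter is realisable by Lemma \ref{lem:cosmos}.

It also induces an equivalence $\cD_T\to H_0\fD$ that commutes with the shifts. Since $\iota_Z$ is bijective on $H_0$ and $H_1$ of hom-complexes and preserves $\sigma_X$, it preserves and reflects (T1) and (T2). By Lemma \ref{lem:heller}, it preserves and reflects distinguished triangles.
\end{proof}

\section{An enhancement gives a branch}\label{sec:converse}

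We now prove the converse of Corollary \ref{cor:branch}. An arbitrary enhancement need not resemble those constructed above, and need not be $k$-linear. However, certain objects of $\cD_T$ have discrete mapping spaces in any enhancement, so the actions of scalars on them are automatically coherent. This is all that we shall use.

\subsection{The stable case}

\begin{ntn}
For $n\geq0$, let $s_n$ be the cone of the inclusion $y_{n+1}\to y_n$. We consider the objects
\[
P=(K[1],0,0),\qquad Y_j=(0,y_j,0)\quad(j\geq-1),\qquad S_n=(0,s_n,0)\quad(n\geq0)
\]
of $\cD_T$. The inclusions give a tower $\cdots\to Y_1\to Y_0\to Y_{-1}$, and the cones give maps
\[
Y_{n+1}\xrightarrow{u_n}Y_n\xrightarrow{p_n}S_n\xrightarrow{\delta_n}Y_{n+1}[1].
\]
The field $K$ acts on each of these objects by scalars, compatibly with all of these maps. We abbreviate $C(T)$ to $C$.
\end{ntn}

\begin{lem}\label{lem:homs}
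The following hold in $\cD_T$, for $n\geq0$.
\begin{enumerate}[label=(\roman*)]
\item $\cD_T(P[q],P)=0=\cD_T(Y_i[q],Y_j)$ for $q\neq0$, and every endomorphism of $P$, $Y_j$, or $S_n$ is a scalar.
\item The maps $u_n$ and $p_n$ are non-zero, $\cD_T(Y_n,Y_{n+1})=0$, and $\delta_n$ is a basis of $\cD_T(S_n,Y_{n+1}[1])$. Moreover, $p_n$ is a weak cokernel of $u_n$.
\item $\cD_T(Y_n[q],P)=H_q(C_{\geq n})$, while $\cD_T(S_n[q],P)$ is $C_n$ for $q=n$ and zero otherwise. Up to sign, $u_n$, $p_n$, and $\delta_n$ induce the long exact homology sequence of
\[
0\to C_n[n]\to C_{\geq n}\to C_{\geq n+1}\to0.
\]
\item $\cD_T(Y_{-1}[q],P)$ is $H_0C(R)=K$ for $q=0$ and zero otherwise. The map $Y_0\to Y_{-1}$ induces the map $H_0C(R)\to H_0C$.
\end{enumerate}
In (iii) and (iv), composition with scalars on the source gives the left action of $K$, and composition with scalars on $P$ gives the right action.
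\end{lem}

\begin{proof}
The full subcategory on the objects $(0,b,0)$ has hom-groups $H_0\Hom(b,b')$, and that on the objects $(a,0,0)$ has hom-groups $\Hom(a,a')_0$. Since $\Hom(y_j,V)=V(j)$ and $\Hom(s_n,V)$ is the fibre of $V(n)\to V(n+1)$, this gives (i) and the first sentence of (ii).

If $b(-1)=0$, the condition on weights is vacuous. Then for any $W=(a',b',\mu')$ we have $\cD_T((0,b,0),W)=H_0\Hom(b,V)$, where $V$ is the fibre of $\mu'$. This proves the rest of (ii). For $W=P$ we have $V\cong M$, which gives (iii).

Finally, $\cD_T(Y_{-1}[q],P)=H_1\Hom^+(y_{-1}[q],K[1])$. The complex $\Hom(y_{-1}[q],M\otimes K[1])$ is $C(R)[1-q]$, and it lies entirely in weight $1-q$. So the group in question is zero for $q\geq2$ and is $H_qC(R)$ for $q\leq1$. This proves (iv).
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $\cC$ is a stable quasi-category and that there is an equivalence of categories $\cD_T\simeq h\cC$ under which $[1]$ is isomorphic to the suspension functor. Then $T$ has a branch.
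\end{prop}

The proof produces a tower of spectra with an action of a free abelian group, together with a homotopy fixed point of its first term. The images of this fixed point give a sequence of cohomology classes, and their supports contain a branch.

\begin{proof}
We identify $\cD_T$ with $h\cC$. The equivalence is additive, since both categories have biproducts. For the mapping spectra of $\cC$ we then have $\pi_q\map(X,W)=\cD_T(X[q],W)$, naturally in $X$ and $W$.

\smallskip\noindent\emph{Step 1: the cofibre of $u_n$.}
Choose a distinguished triangle $Y_{n+1}\xrightarrow{u_n}Y_n\xrightarrow{p'}S'\xrightarrow{\delta'}Y_{n+1}[1]$ in $h\cC$. Both $p'$ and $p_n$ are weak cokernels of $u_n$, so there are maps $w\colon S'\to S_n$ and $w'\colon S_n\to S'$ with $wp'=p_n$ and $w'p_n=p'$. The scalar $ww'$ fixes $p_n\neq0$, so $ww'=1$.

The idempotent $1-w'w$ kills $p'$, so it has the form $\theta\delta'$. If it were non-zero, then $\delta'\theta$ would be a non-zero scalar. Then $\delta'$ would be a split epimorphism and $u_n$ would vanish. So $w$ is invertible, and we may take $S'=S_n$ and $p'=p_n$. Since $u_n$ is not a split monomorphism, $\delta'\neq0$. Hence $\delta'$ is a non-zero scalar multiple of $\delta_n$.

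\smallskip\noindent\emph{Step 2: a tower of spectra with a group action.}
Let $G\subseteq K^\times$ be the free abelian group on $x_0,x_1,\dots$, and let $\chi_n\colon G\to\mathbb Z$ give the exponent of $x_n$. By Lemma \ref{lem:homs}(i), the full subcategories of $\cC$ on $P$ and on the $Y_j$ have discrete mapping spaces. So the scalar actions of $G$ on $P$ and on the tower $Y_\bullet$ lift from $h\cC$ to $\cC$. Letting $G$ act by conjugation on $\XX_j=\map(Y_j,P)$, we obtain a diagram
\[
\XX_{-1}\to\XX_0\to\XX_1\to\cdots
\]
in the stable quasi-category of functors from $BG$ to spectra. We identify $G$-modules with the objects of this quasi-category that are concentrated in degree zero.

The cofibre $S_n$ of $u_n$ inherits an action of $G$. In $h\cC$ this is the scalar action, because $p_n$ is equivariant and non-zero. By Lemma \ref{lem:homs}, we therefore have cofibre sequences
\[
C_n[n]\to\XX_n\to\XX_{n+1}\to C_n[n+1],
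\]
where $\XX_n$ is $n$-connective and $\pi_n\XX_n=C_n/dC_{n+1}$. The first map induces the quotient map on $\pi_n$. By Step 1, the last map induces a non-zero scalar multiple of $d$ on $\pi_{n+1}$.

An element $g\in G$ acts on $C_n$ by $v\mapsto g^{-1}vg$. Since $\partial_n(g)=\chi_n(g)g$, this is the $K$-linear map
\[
e_t\mapsto e_t+\chi_n(g)\eps_t,\qquad\eps_t\mapsto\eps_t.
\]
Let $A_n$ be the vector space on the nodes of length $n$, with trivial action. We have an extension of $G$-modules
\begin{equation}\label{eq:ext}
0\to A_n\xrightarrow{\ \eps\ }C_n\xrightarrow{\ e^*\ }A_n\to0,
\end{equation}
where $\eps(t)=\eps_t$ and $e^*$ reads off the coefficients of the $e_t$. Its connecting homomorphism in group cohomology is, up to sign, the cup product with $\chi_n\in H^1(G;\mathbb Z)$. The differential of $C$ is $\eps\rho e^*$, where $\rho\colon A_{n+1}\to A_n$ sends each node to its parent.

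\smallskip\noindent\emph{Step 3: cohomology classes.}
The spectrum $\XX_{-1}$ is the trivial module $K$, so $1\in K$ defines an equivariant map $\mathbb S\to\XX_{-1}$ from the sphere spectrum with trivial action. Let $r_n\colon\XX_n\to A_n[n]$ be the map that induces $e^*$ on $\pi_n$, and let $\xi_n\in H^n(G;A_n)$ be the composite
\[
\mathbb S\to\XX_{-1}\to\XX_n\xrightarrow{r_n}A_n[n].
\]
Then $\xi_0$ is the root of $T$, regarded as an element of $A_0$.

The left-hand square below commutes, because maps $C_n[n]\to A_n[n]$ are determined by their effect on $\pi_n$. So it extends to a morphism of distinguished triangles, in which the lower row is a rotation of \eqref{eq:ext}:
\[
\xymatrix{
C_n[n]\ar[r]\ar@{=}[d]&\XX_n\ar[r]\ar[d]^{r_n}&\XX_{n+1}\ar[r]\ar@{-->}[d]^{\psi}&C_n[n+1]\ar@{=}[d]\\
C_n[n]\ar[r]_{e^*}&A_n[n]\ar[r]&A_n[n+1]\ar[r]_{\pm\eps}&C_n[n+1].}
\]
As $\XX_{n+1}$ is $(n+1)$-connective, $\psi$ is determined by its effect on $\pi_{n+1}$. The right-hand square and the injectivity of $\eps$ then show that $\psi$ is a non-zero scalar multiple of $\rho r_{n+1}$. The middle square now gives
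\begin{equation}\label{eq:thread}
\rho(\xi_{n+1})=\lambda_n\,\chi_n\cup\xi_n\qquad\text{for some }\lambda_n\in K^\times.
\end{equation}

\smallskip\noindent\emph{Step 4: the branch.}
Let $z_n\in A_n$ be the value of $\xi_n$ on the fundamental class of the $n$-torus $B\langle x_0,\dots,x_{n-1}\rangle$. On the $(n+1)$-torus, $\chi_n$ is pulled back from the fundamental cohomology class of the last circle. Evaluating \eqref{eq:thread} there gives $\rho(z_{n+1})=\pm\lambda_nz_n$. So every node in the support of $z_n$ has a child in the support of $z_{n+1}$. The support of $z_0$ is the root, and choosing children successively gives a branch.
\end{proof}

\subsection{From finite limits to stability}

\begin{prop}\label{prop:lex}
If $\cK_T$ is realisable, or if $\cQ_T$ is equivalent to the homotopy $m$-category of a quasi-category with finite limits, then $T$ has a branch.
\end{prop}

\begin{proof}
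All 2-cells of $\cK_T$ are invertible. By Lemma \ref{lem:cosmos}(i), either hypothesis thus gives a quasi-category $\cC$ with finite limits and an equivalence $\cD_T\simeq h\cC$, together with isomorphisms
\[
\pi_1(\Map_\cC(X,W),0)\cong H_1\fE_T(X,W)
\]
natural in $X$ and $W$. These groups are abelian, so the choice of base point within the zero component is immaterial.

The terminal object $*$ of $\cC$ is a zero object of $h\cC$. So every $W$ has a base point, and we may form its iterated loop objects. The space $\Map(*,W)$ is connected and its higher homotopy groups are the trivial groups $h\cC(*,\Omega^qW)$. Hence $\cC$ is pointed. By Lemma \ref{lem:shift}, there are natural bijections
\[
h\cC(X,\Omega W)\cong H_1\fE_T(X,W)\cong\cD_T(X[1],W)\cong\cD_T(X,W[-1]).
\]
Thus $\Omega\cong[-1]$ on $h\cC$.

It follows that $\Omega\colon\cC\to\cC$ is essentially surjective. Consequently, each map $\Map(X,W)\to\Map(\Omega X,\Omega W)$ is a loop map. On $\pi_q$ it is the bijection $h\cC(X,\Omega^qW)\to h\cC(\Omega X,\Omega^{q+1}W)$, so $\Omega$ is an equivalence. A pointed quasi-category with finite limits and invertible loop functor is stable \cite[1.4.2.27]{HA}, and Proposition \ref{prop:stable} applies.
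\end{proof}

\section{Undefinability}\label{sec:undef}

We have shown that a tree has a branch exactly when its categories have enhancements. It remains to observe that these categories depend on the tree in a definable way.

\subsection{The main theorem}

\begin{ntn}
For a linear order $L$, let $T_L$ be the tree obtained by grafting the finite strictly decreasing sequences of $L$ onto the top of the trunk. It has a branch if and only if $L$ is not a well-order. We write $\fE_L$, $\cK_L$, $\cD_L$, and $\cQ_L$ for the categories attached to $T_L$.
\end{ntn}

\begin{lem}\label{lem:translate}
For each sentence $\varphi$ of $\Linf$ about 2-categories, there is a sentence $\varphi^*$ of $\Linf$ such that $\cK_L$ satisfies $\varphi$ if and only if $L$ satisfies $\varphi^*$. If $L$ is a linear order on $\mathbb N$, then $\cK_L$ is countable and can be coded as a Borel function of $L$. The same holds for $\cD_L$ and $\cQ_L$.
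\end{lem}

\begin{proof}
Regard $\fE_L$ as a structure with sorts for objects and for chains of each degree, and with its differential, composition, addition, shift, and cycles $\sigma_X$. An embedding of linear orders induces an embedding of these structures, and each element involves only finitely many nodes. So each element has a \emph{name} $(\tau,\ell_1<\dots<\ell_r)$, where $\tau$ is an element of the countable structure $\fE_{\{1<\dots<r\}}$ and the $\ell_i$ lie in $L$.

An atomic formula about named elements can be checked over a finite suborder. Its truth therefore depends only on the templates $\tau$ and on the relative order of the $\ell_i$. We can now translate any formula about $\fE_L$ into formulas about $L$ by induction, replacing an existential quantifier by a disjunction over $r$ and $\tau$ followed by $r$ existential quantifiers.

The elements of $\cK_L$, $\cD_L$, and $\cQ_L$ are equivalence classes of finite tuples from $\fE_L$. The tuples, the equivalence relations, and all of the structure, including (T1) and (T2), are given by first-order formulas that do not depend on $L$. This proves the first assertion.

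If $L$ is an order on $\mathbb N$, all possible names lie in one fixed countable set, and the translation of a first-order formula lies in $L_{\omega_1\omega}$. So the relations between names are Borel in $L$. Choosing the least representative of each equivalence class gives a Borel coding.
\end{proof}

\begin{thm}\label{thm:main}
Fix a countable field $k$ and an integer $m\geq2$. None of the following classes is axiomatisable by a set of sentences of $\Linf$, and the countable members of each form a complete analytic set:
\begin{enumerate}[label=(\roman*)]
\item the realisable 2-categories;
\item the triangulated categories with an enhancement;
\item the triangulated categories with a dg enhancement over $k$;
\item the $(m,1)$-categories equivalent to the homotopy $m$-category of a quasi-category with finite limits.
\end{enumerate}
Moreover, any set of sentences that is true throughout class (iii) has a model that is a $k$-linear triangulated category with no enhancement.
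\end{thm}

\begin{proof}
By Corollary \ref{cor:branch} and Propositions \ref{prop:stable} and \ref{prop:lex}, the structure $\cK_L$, $\cD_L$, or $\cQ_L$ belongs to the relevant class if and only if $L$ is not a well-order.

Suppose that a sentence $\varphi$ holds throughout one of the classes. Then $\varphi^*$ holds in every linear order that is not a well-order. By \ref{rec:logic}(i), it also holds in some well-order, and the corresponding structure is a model of $\varphi$ outside the class. For the last assertion, apply this to class (iii), after adding Verdier's axioms to $\varphi$. The resulting category $\cD_L$ has no enhancement, by Proposition \ref{prop:stable}.

A countable structure belongs to one of the classes exactly when it can be supplemented by further sorts and relations to give a model of a fixed sentence of $L_{\omega_1\omega}$. In (i) the further data are an $\infty$-cosmos and a biequivalence. In (ii)--(iv) they are a quasi-category or dg category and an equivalence. Here we use that the universal property of a finite limit or colimit is a countable conjunction of finite lifting conditions. By \ref{rec:logic}(iii), the further sorts may be taken to be countable. So the countable members of each class form an analytic set.

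By Lemma \ref{lem:translate}, the set of orders on $\mathbb N$ that are not well-orders is the preimage of each of these sets under a Borel map. So they are complete analytic.

In (ii) and (iii), this remains true within the Borel space of triangulated categories. Indeed, the set of orders $L$ on $\mathbb N$ for which $\cD_L$ is triangulated is Borel and contains all those that are not well-orders. It must therefore contain a well-order $L_0$. We modify the reduction by using $\cD_{L_0}$ whenever $\cD_L$ is not triangulated.
\end{proof}

\subsection{Indistinguishable examples}

\begin{cor}
For every ordinal $\alpha$ and every countable field $k$, there are two $k$-linear triangulated categories that satisfy the same sentences of quantifier rank at most $\alpha$, such that one has a dg enhancement and the other has no enhancement. Likewise, there are two 2-categories that satisfy the same such sentences, exactly one of which is realisable.
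\end{cor}

\begin{proof}
By \ref{rec:logic}(ii), the sentences of rank at most $\alpha$ that are true in a given structure are summarised by a single sentence, and there is only a set of such summaries. Apply Theorem \ref{thm:main} to the disjunction of those that occur in class (iii), or in class (i).
\end{proof}

Taking $\alpha=\omega$, we see that having an enhancement is not invariant under elementary equivalence.

\begin{rmk}[smothering universal properties]
A weak comma object in the sense of \cite[\S3.3]{RV1} has comparison functors that are \emph{smothering}: surjective on objects, full, and conservative. If we ask only for essential surjectivity, we obtain a first-order condition that is invariant under biequivalence. By Theorem \ref{thm:main}, there is a non-realisable 2-category $\cK$ with weak comma and iso-comma objects in this invariant sense.

Such an example can be made strict. Let $\cK'$ be the full sub-2-category of the 2-category of 2-functors $\cK^{\mathrm{op}}\to\mathrm{Cat}$ on the objects equivalent to representables. It is biequivalent to $\cK$. Given a cospan $(f,g)$ in $\cK'$, a weak comma cone with summit $W$ induces a map from $W$ to the pointwise comma object $f\downarrow g$. The mapping path construction factorises this map as an equivalence $W\to W'$ followed by a representable isofibration $W'\to f\downarrow g$. An essentially surjective isofibration is surjective on objects, so $W'$ has the smothering property. The same argument applies to iso-comma objects. Thus $\cK'$ has these weak limits in the original sense, and it is not realisable.
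\end{rmk}

\section{Monads}\label{sec:monads}

We finish with a realisation problem inside $\qCat_2$ itself. A monad there is \emph{induced by an adjunction} if it is isomorphic to the monad of an adjunction of quasi-categories. By \cite{RV2}, this holds exactly when it underlies a homotopy coherent monad. Our examples encode homotopy actions, in the sense of Cooke \cite{Co}, of the group $\Pi=\{1,g\}$ of order two.

\subsection{The space of a tree}

\begin{defn}
Let $\bar C(T)$ be the complex of $\mathbb F_2[\Pi]$-modules that is free in degree $n$ on elements $e_t$ for $|t|=n$, with $de_t=(1+g)e_{t^-}$. It is augmented by $e_\emptyset\mapsto1\in\mathbb F_2$. In the simplicial vector space corresponding to $\bar C(T)$, let $V_T$ be the Kan complex of simplices with augmentation $1$.

The group $\Pi$ interchanges the two vertices of $V_T$. So it acts freely, and $B_T=V_T/\Pi$ has one vertex. In degrees at most $c$, the complex $\bar C(T)$ is the periodic free resolution of $\mathbb F_2$. Hence $V_T$ is simply connected and $\pi_1B_T=\Pi$. For a branch $Z$, the complex $\bar C(Z)$ is the whole periodic resolution, so $B_Z\simeq B\Pi$.
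\end{defn}

\begin{lem}\label{lem:section}
If some map $B\Pi\to B_T$ induces an isomorphism on fundamental groups, then $T$ has a branch.
\end{lem}

\begin{proof}
Such a map lifts to an equivariant map $E\Pi\to V_T$. Linearising, we obtain an augmented chain map from a free resolution of $\mathbb F_2$, and hence from the periodic resolution, to $\bar C(T)$. This consists of elements $z_n\in\bar C(T)_n$ with $dz_{n+1}=(1+g)z_n$.

Let $z(t)\in\mathbb F_2$ be the augmentation of the coefficient of $e_t$ in $z_{|t|}$. Then $z(\emptyset)=1$, and $z(t)$ is the sum of the values of $z$ on the children of $t$. So every node with $z(t)=1$ has a child with the same property.
\end{proof}

\subsection{The monad of a tree}

\begin{defn}[the monad of a homotopy involution]\label{defn:monad}
Let $H$ be a simplicial group, and let $\gamma\in H_0$ be such that $\gamma^2$ lies in the identity component. The locally Kan simplicial category $\fM(H)$ has as objects the pairs $(S,U)$ of hereditarily finite sets, and its hom-spaces are
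\[
\fM(H)\bigl((S,U),(S',U')\bigr)=(S')^S\times(U'\times H)^U.
\]
Thus an arrow is a pair of functions together with a \emph{label} in $H$ for each element of $U$. Labels multiply under composition, and any label that we do not mention is $1$.

Define a simplicial endofunctor by $\Theta(S,U)=(\Pi\times S,\,U\sqcup S)$, so that
\[
\Theta^2(S,U)=(\Pi\times\Pi\times S,\ U\sqcup S\sqcup(\Pi\times S)).
\]
Let $\eta\colon1\Rightarrow\Theta$ be given by the unit of $\Pi$ and the inclusion of $U$. Let $\nu\colon\Theta^2\Rightarrow\Theta$ be the multiplication of $\Pi$ in the first coordinate. In the second coordinate, let it be the identity on $U\sqcup S$ and the projection $\Pi\times S\to S$, with label $\gamma$ on the elements $(g,s)$.

These transformations are simplicially natural, and the unit laws hold strictly. The two sides of the associative law differ only in their labels on the elements $(g,g,s)$ of the summand $\Pi\times\Pi\times S$, which are $1$ and $\gamma^2$. An edge of $H$ joining these gives a simplicially natural homotopy between the two sides. So $(\Theta,\eta,\nu)$ defines a monad on $N\fM(H)$ in $\qCat_2$. If $\gamma^2=1$, it comes from a strict simplicial monad.
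\end{defn}

Let $H_T$ be the Kan loop group of $B_T$ \cite[Chapter V]{GJ}, whose classifying space is equivalent to $B_T$. Choose a vertex $\gamma$ in the non-identity component of $H_R\subseteq H_T$, and an edge of $H_R$ joining $\gamma^2$ to $1$. Write $\Theta_T$ for the resulting monad on $N\fM(H_T)$.

\begin{prop}\label{prop:monad}
The monad $\Theta_T$ is induced by an adjunction if and only if $T$ has a branch.
\end{prop}

\begin{proof}
Let $Z$ be a branch. Form the pushout $H'$ of the simplicial groups $\Pi\leftarrow H_Z\to H_T$, where the left-hand map is the weak equivalence $H_Z\to\pi_0H_Z$. In each simplicial degree, $H_T$ is the free product of $H_Z$ with a free group. Classifying spaces turn free products into wedges, so the square of classifying spaces is a homotopy pushout in each degree, and hence also after realisation. Therefore $H_T\to H'$ is a weak equivalence.

The induced equivalence $N\fM(H_T)\to N\fM(H')$ commutes with the monad structures, and the image of $\gamma$ in $H'$ has square $1$. So it suffices to treat a strict simplicial monad on a locally Kan simplicial category. Such a monad is induced by its simplicial Kleisli adjunction, whose homotopy coherent nerve is an adjunction of quasi-categories \cite[\S4]{RV1}.

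Conversely, suppose that $\Theta_T$ is induced by $f\dashv u$, and let $o=(\{*\},\emptyset)$. The space $\Map(fo,fo)\simeq\Map(o,\Theta o)$ is the discrete set $\Pi$. Its composition is Kleisli composition, which is the multiplication of $\Pi$. So $\Pi$ acts coherently on $fo$, and therefore on $ufo\cong\Theta o=(\Pi,\{*\})$.

In the homotopy category, $g$ acts on $\Theta o$ by $\nu_o\circ\Theta(g)$, whose second coordinate is the endomorphism of $\{*\}$ with label $\gamma$. The simplicial category $\fM(H_T)$ is a product, and the object $\{*\}$ of its second factor has endomorphism monoid $H_T$. Projecting to that factor gives a map from $B\Pi$ to the classifying space of $H_T$, which sends $g$ to the class of $\gamma$. By Lemma \ref{lem:section}, $T$ has a branch.
\end{proof}

We code a monad on a countable quasi-category $A$ by the simplicial maps that represent its endofunctor, unit, and multiplication, together with 2-simplices of $A^A$ that witness the monad laws. These codes form a standard Borel space.

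\begin{thm}\label{thm:monads}
The monads in $\qCat_2$ on countable quasi-categories that are induced by an adjunction form a complete analytic set.
\end{thm}

\begin{proof}
An adjunction inducing a given monad, with its witnessing homotopies, is a model of a sentence of $L_{\omega_1\omega}$. By \ref{rec:logic}(iii), it may be taken to be countable, so the set is analytic.

Each simplex of $N\fM(H_{T_L})$ involves only finitely many nodes, and the monad and its witnesses are natural with respect to embeddings of linear orders. As in Lemma \ref{lem:translate}, $\Theta_{T_L}$ can therefore be coded as a Borel function of a linear order $L$ on $\mathbb N$. By Proposition \ref{prop:monad}, it is induced by an adjunction if and only if $L$ is not a well-order.
\end{proof}

\end{document}
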